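\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite,enumerate}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{thm}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Ignition and propagation for bistable damped wave equations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fate of compactly supported disturbances for the damped wave equation in $\R^N$, $N\ge2$, with a bistable or ignition nonlinearity. The damping is arbitrary and no symmetry is assumed, so that the comparison principle is not available. We prove that a bounded solution ignites if and only if its energy becomes negative. It then converges uniformly to $1$ on every ball that expands more slowly than the planar front, and to $0$ outside every ball that expands faster. This is the hyperbolic counterpart of the spreading theorem of Aronson and Weinberger. For the cubic nonlinearity in two and three dimensions we obtain a complete classification: each solution with smooth compactly supported data ignites, dies out, or converges to a single translate of the ground state.
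\end{abstract}

\section{Introduction}

This paper is concerned with the damped wave equation
\begin{equation}\label{main}
\alpha u_{tt}+u_t=\Delta u+f(u),\qquad x\in\R^N,\ t>0,
\end{equation}
where $\alpha>0$ and $N\ge2$, with the initial conditions
\begin{equation}\label{initial}
u(x,0)=\phi(x),\qquad u_t(x,0)=\psi(x),\qquad \phi,\psi\in C_c^\infty(\R^N).
\end{equation}
The nonlinearity is of bistable or ignition type. More precisely, $f\in C^\infty(\R)$, and for some $\theta\in(0,1)$
\begin{equation}\label{bistable}
f>0\ \text{ in }(-\infty,0)\cup(\theta,1),\qquad f\le0\ \text{ in }[0,\theta],\qquad f<0\ \text{ in }(1,\infty).
\end{equation}
We also require that the equilibrium $u=1$ be linearly stable and have lower energy than $u=0$:
\begin{equation}\label{unbalanced}
f'(1)<0,\qquad \int_0^1f(u)\,du>0 .
\end{equation}
The basic example is
\begin{equation}\label{nagumo}
f(u)=u(1-u)(u-\theta),\qquad 0<\theta<\tfrac12 .
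\end{equation}
Equation \eqref{main} arises in models of reaction and dispersal with inertia \cite{hadeler,gr97}. With $f$ from \eqref{nagumo}, it is also the equation of a scalar field with a false vacuum \cite{coleman}, with friction added.

For $\alpha=0$ we recover the reaction-diffusion equation
\begin{equation}\label{parabolic}
w_t=\Delta w+f(w),
\end{equation}
whose theory is classical. Aronson and Weinberger \cite{aw} showed that large compactly supported data produce a region with $w\simeq1$ that expands in all directions at the speed of the planar front. Finer descriptions of this region were given in \cite{jones,uchiyama}. The transition between extinction and ignition was studied in \cite{dm,polacik,mz}, among others. At the threshold one finds convergence to a ground state, that is, to a positive decaying solution of
\begin{equation}\label{stationary}
\Delta v+f(v)=0,\qquad x\in\R^N .
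\end{equation}
These results rely on the comparison principle. For \eqref{main} it survives only in restricted forms, for small $\alpha$ and in low dimensions (see \cite{gr97} for $N=1$). In general, solutions of \eqref{main} do not even remain in $[0,1]$.

In one space dimension, this obstacle was overcome by Gallay and Joly \cite{gj}. Using the energy in moving frames, they proved convergence of front-like solutions to a traveling front for every $\alpha>0$. Their method was developed further by Luo \cite{luo}, and by Risler \cite{risler-hyp}, who described the solutions of one-dimensional hyperbolic gradient systems with generic potentials that are stable at both ends of the line. Much less is known for $N\ge2$. For parabolic gradient systems, Risler treated radial solutions \cite{risler-rad}, and showed without symmetry that a positive invasion speed is equivalent to infinite negative asymptotic energy \cite{risler-noinv}. For damped waves, the motion of radial interfaces in a singular limit was studied in \cite{flm}. There is also a large literature on the damped Klein--Gordon equation with a focusing power nonlinearity \cite{feireisl,brs,cmy,cotedu}, in which negative energy leads to blow-up rather than to propagation. To our knowledge, the question whether the theorem of Aronson and Weinberger holds for \eqref{main} with $N\ge2$ and arbitrary $\alpha$ has been open, even for radial data.

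In this paper, we answer this question in the affirmative for bounded solutions, and we give a necessary and sufficient condition for ignition. Our starting point is an idea of Muratov and Zhong \cite{mz}, which builds on \cite{muratov}: once the energy is negative, so is an exponentially weighted energy in a slowly moving frame, and this forces the leading edge of the solution to advance. In \cite{mz}, which deals with \eqref{parabolic}, radial monotonicity and comparison then complete the argument. We replace them with two other arguments. First, the growth rate of the weighted energy produces traveling waves as limits near the leading edge. These solve an elliptic equation, to which the comparison principle does apply, and this identifies the speed. Second, a weighted isoperimetric inequality shows that a large droplet of the phase $u=1$ expands at a positive speed, whatever surrounds it. The droplets that the leading edge leaves behind then fill the whole ball.

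The plan of the paper is the following. The results are stated in Sec.~\ref{s:state}, and Sec.~\ref{s:prelim} contains the tools. Droplets are treated in Sec.~\ref{s:drop}, and ignition and propagation in Sec.~\ref{s:prop}. In Sec.~\ref{s:fail} we classify the solutions that fail to ignite.

\section{Statement of results}\label{s:state}

Assumptions \eqref{bistable} and \eqref{unbalanced} are in force throughout. By a \emph{bounded solution} we mean a smooth solution of \eqref{main} that belongs to $L^\infty(\R^N\times(0,\infty))$. For $f$ from \eqref{nagumo} and $N\le3$, all data in \eqref{initial} give rise to such a solution (Proposition~\ref{p:bounds}).

Set $V(u):=-\int_0^uf$. Then $V\ge0$ on $(-\infty,\theta]$, and $V(1)<0$ is the strict global minimum of $V$. The energy
\begin{equation}\label{E}
E(t):=\int_{\R^N}\Big(\frac\alpha2u_t^2+\frac12|\nabla u|^2+V(u)\Big)dx
\end{equation}
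satisfies $E'=-\int u_t^2\,dx$, but need not be bounded from below.

There is a similar functional in each moving frame. Given a unit vector $e$, we write $x=(y,z)$ with $z=x\cdot e$ and $y\in e^\perp\cong\R^{N-1}$. For $0\le c<\alpha^{-1/2}$, let
\begin{equation}\label{params}
\beta:=1-\alpha c^2,\qquad k:=c/\beta,\qquad s:=c/\sqrt\beta,\qquad |\nabla u|_c^2:=|\nabla_yu|^2+\beta u_z^2,
\end{equation}
and define
\begin{equation}\label{Phi}
\Phi_c(t):=\int_{\R^N}e^{k(z-ct)}\Big(\frac\alpha2(u_t+cu_z)^2+\frac12|\nabla u|_c^2+V(u)\Big)dx .
\end{equation}
This is the multidimensional form of the functional used in \cite{gj}. It is non-increasing in $t$, and $\Phi_0=E$. Its parabolic counterpart \cite{muratov} is
\begin{equation}\label{Psi}
\Psi_s[w]:=\int_{\R^N}e^{sz}\Big(\frac12|\nabla w|^2+V(w)\Big)dx .
\end{equation}
The planar front is characterized as follows.

\begin{prop}\label{p:tw}
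There exist a unique $s^\dag>0$ and a unique decreasing function $\bar u$ such that
\[
\bar u''+s^\dag\bar u'+f(\bar u)=0,\qquad \bar u(-\infty)=1,\quad \bar u(0)=\theta,\quad \bar u(+\infty)=0 .
\]
Moreover, for every $w\in C_c^1(\R)$,
\begin{equation}\label{oneD}
\int_\R e^{s^\dag z}\Big(\frac12w'^2+V(w)\Big)dz\ge0 .
\end{equation}
\end{prop}

\noindent See \cite{aw} and \cite[Proposition 2.2]{mz}. There $\bar u$ is shown to minimize the integral in \eqref{oneD} among functions with values in $[0,1]$. The minimum is zero, since translations multiply the integral by arbitrary positive factors, and truncating $w$ to $[0,1]$ does not increase the integral. We set
\begin{equation}\label{cdag}
c^\dag:=\frac{s^\dag}{\sqrt{1+\alpha (s^\dag)^2}},\qquad \bar U(z):=\bar u\Big(z\sqrt{1+\alpha(s^\dag)^2}\Big).
\end{equation}
Then $c=c^\dag$ corresponds to $s=s^\dag$ in \eqref{params}, and $\bar U(z-c^\dag t)$ solves \eqref{main}. Our main result is the following.

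\begin{thm}[Propagation]\label{t:prop}
Let $u$ be a bounded solution of \eqref{main} and \eqref{initial}, and suppose that $E(T)<0$ for some $T\ge0$. Then:
\begin{enumerate}[(i)]
\item For all $c^-,c^+$ with $0<c^-<c^\dag<c^+$ there exist $C,\nu>0$ such that
\begin{equation}\label{spread}
\sup_{|x|\le c^-t}|u(x,t)-1|+\sup_{|x|\ge c^+t}|u(x,t)|\le Ce^{-\nu t}\qquad\text{for all }t\ge0 .
\end{equation}
\item For every unit vector $e$ there exist times $t_n\to\infty$ with $t_{n+1}/t_n\to1$, and points $x_n=c^\dag t_ne+o(t_n)$, such that locally uniformly in $x$
\[
u(x_n+x,t_n)\to\bar U(x\cdot e),\qquad u_t(x_n+x,t_n)\to-c^\dag\bar U'(x\cdot e).
\]
\end{enumerate}
\end{thm}

The condition on the energy is necessary, even for a much weaker form of ignition.

\begin{thm}[Ignition]\label{t:igni}
For a bounded solution of \eqref{main} and \eqref{initial} the following statements are equivalent:
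\begin{enumerate}[(a)]
\item $E(T)<0$ for some $T\ge0$.
\item The conclusions of Theorem \ref{t:prop} hold.
\item $u(x_n+\cdot,t_n)\to1$ locally uniformly for some $x_n\in\R^N$ and $t_n\to\infty$.
\item $\lim_{t\to\infty}E(t)=-\infty$.
\end{enumerate}
\end{thm}

\noindent In this case we say that $u$ \emph{ignites}. The region behind the leading edge is controlled by the next theorem. It requires no decay at infinity, and the solution may have arbitrary sign and shape outside the droplet.

\begin{thm}[Growth of Droplets]\label{t:drop}
For every $\Lambda>0$ there exist $R,\delta,c_1,\nu,C>0$ with the following property. If $u$ solves \eqref{main}, $\|u\|_{C^3(\R^N\times[0,\infty))}\le\Lambda$, and
\[
|u(x,0)-1|+|u_t(x,0)|\le\delta\qquad\text{for }|x|\le R,
\]
then $|u(x,t)-1|\le Ce^{\nu(|x|-c_1t)}$ for all $x\in\R^N$ and $t\ge0$.
\end{thm}

To describe the solutions that do not ignite, we need an assumption on \eqref{stationary}.
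\begin{enumerate}
\item[(GS)] We have $f'(0)<0$. Up to translations, \eqref{stationary} has exactly one non-zero solution $v\in H^1(\R^N)\cap L^\infty(\R^N)$, and the kernel of $\Delta+f'(v)$ in $H^2(\R^N)$ is spanned by $\partial_1v,\dots,\partial_Nv$.
\end{enumerate}
Such a solution is automatically positive (Lemma \ref{l:liouville}). By \cite{gnn} it may be taken radial, and with $\mu:=-f'(0)$ there is $a>0$ such that
\begin{equation}\label{decay}
v(x)=(a+o(1))\,|x|^{-(N-1)/2}e^{-\sqrt\mu\,|x|}\qquad\text{as }|x|\to\infty .
\end{equation}

\begin{thm}[Failure]\label{t:fail}
Assume (GS), and let $u$ be a bounded solution of \eqref{main} and \eqref{initial} that does not ignite. Then there exist $C,\nu>0$ and a function $v_*$, equal either to $0$ or to a translate of $v$, such that
\[
\|u(\cdot,t)-v_*\|_{H^1\cap L^\infty}+\|u_t(\cdot,t)\|_{L^2}\le Ce^{-\nu t}\qquad\text{for all }t\ge0 .
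\]
\end{thm}

\noindent The fact that ground states of one sign attract each other, and hence cannot drift apart, is known for the damped Klein--Gordon equation \cite{cmy,cotedu}; see \cite{restrepo} for parabolic flows. Here one must also show that a lower bound on the energy gives a bound in $H^1$, although $V$ is negative near $u=1$.

For the cubic nonlinearity all of our assumptions can be verified.

\begin{thm}[Classification and Threshold for the Cubic Nonlinearity]\label{t:cubic}
Let $N\in\{2,3\}$ and $\alpha>0$, and let $f$ be given by \eqref{nagumo}. For all data in \eqref{initial} the solution is global and bounded, and exactly one of the following holds:
\begin{enumerate}
\item $E(t)\to-\infty$, and \eqref{spread} holds with $c^\dag=(1-2\theta)/\sqrt{2+\alpha(1-2\theta)^2}$.
\item $E(t)\to0$, and $u(\cdot,t)\to0$ uniformly.
\item $E(t)\to\Psi_0[v]>0$, and $u(\cdot,t)\to v(\cdot-x_0)$ uniformly for some $x_0\in\R^N$.
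\end{enumerate}
The first two cases define relatively open sets of data in the topology of $H^1\times L^2$. Consequently, each path of data that is continuous in this topology and joins $(0,0)$ to a datum of negative energy contains a datum of the third kind.
\end{thm}

\noindent We do not claim that the threshold datum on such a path is unique. We also do not identify the logarithmic lag of the interface, which is known for \eqref{parabolic} \cite{uchiyama}.

\section{Preliminaries}\label{s:prelim}

Below, $C$ and $\kappa$ denote large and small positive constants that may change from line to line. We often use that a bounded Lipschitz function $w$ satisfies
\begin{equation}\label{lip}
|w(x)|^{N+2}\le C\int_{B_1(x)}w^2 ,
\end{equation}
with $C$ depending on its Lipschitz norm. We also use the weighted Poincar\'e inequality
\begin{equation}\label{poinc}
\frac{k^2}4\int_\R e^{kz}w^2\,dz\le\int_\R e^{kz}w_z^2\,dz,
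\end{equation}
which holds whenever both sides are finite.

We begin with a priori bounds, obtained by standard methods.

\begin{prop}\label{p:bounds}
\begin{enumerate}[(i)]
\item If $u$ is a bounded solution of \eqref{main} and \eqref{initial}, then each derivative of $u$ is bounded in $\R^N\times[0,\infty)$, and $u(\cdot,t)$ is supported in $B_{C(1+t)}(0)$.
\item If $N\le3$ and $f$ is given by \eqref{nagumo}, then \eqref{main} and \eqref{initial} have a bounded solution.
\end{enumerate}
\end{prop}

\begin{proof}
The statement about the support is the finite speed of propagation. Let $\|w\|_{H^j_{ul}}:=\sup_{x_0}\|w\|_{H^j(B_1(x_0))}$. Suppose that $\alpha w_{tt}+w_t-\Delta w+P'(w)=q$, where $P\ge-C$ and $wP'(w)\ge\kappa(P(w)+w^2)-C$. With $\omega:=e^{-\eps|x-x_0|}$, the functional
\[
Y:=\int\omega\Big(\frac\alpha2w_t^2+\frac12|\nabla w|^2+P(w)+\frac12ww_t+\frac{w^2}{4\alpha}\Big)dx
\]
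satisfies
\[
Y'=-\int\omega\Big(\frac{w_t^2}2+\frac{|\nabla w|^2+wP'(w)}{2\alpha}\Big)dx+\int\Big(w_t+\frac w{2\alpha}\Big)(\omega q-\nabla\omega\cdot\nabla w)\,dx .
\]
For small $\eps$ this gives $Y'\le-\kappa Y+C(1+\|q\|_{L^2_{ul}}^2)$, uniformly in $x_0$. Hence a uniform in time bound on $q$ in $L^2_{ul}$ yields a uniform bound on $(w,w_t)$ in $H^1_{ul}\times L^2_{ul}$.

For (i), apply this with $P(w)=w^2/2$, $w=\partial^\gamma u$ and $q=\partial^\gamma(f(u)+u)$, where $\partial^\gamma$ is a spatial derivative of order $j$. As $u$ is bounded, Moser's inequality gives $\|q\|_{L^2_{ul}}\le C(1+\|u\|_{H^j_{ul}})$. By induction on $j$, all spatial derivatives of $u$ and $u_t$ are bounded. The remaining derivatives are then bounded by \eqref{main}.

The same argument shows that a smooth solution can be continued as long as it stays bounded. So for (ii) it suffices to bound $u$ on its interval of existence. Taking $P=V$ and $q=0$, we bound $u$ in $H^1_{ul}$. Adding a dummy variable, we may assume that $N=3$. By the Sobolev inequality, for all $x$ and $r>0$,
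\[
\int_{\partial B_r(x)}u^4\le\int_{B_{r+1}(x)\setminus B_r(x)}\big(u^4+4|u|^3|\nabla u|\big)\le C(1+r)^3 .
\]
By H\"older's inequality, $r^{-1}\int_{\partial B_r(x)}(1+|u|^3)\le Cr^{-1/2}(1+r)^3$. Now $e^{t/2\alpha}u$ solves an undamped wave equation whose source is bounded by $Ce^{t/2\alpha}(1+|u|^3)$. Kirchhoff's formula therefore gives
\[
|u(x,t)|\le C+C\int_0^\infty e^{-\tau/2\alpha}\tau^{-1/2}(1+\tau)^3\,d\tau<\infty . \qedhere
\]
\end{proof}

We next collect what we need about \eqref{parabolic}. We say that a solution $0\le w\le1$ of \eqref{parabolic} \emph{spreads} if $\inf_{|x|\le s't}w(x,t)\to1$ as $t\to\infty$ for every $s'<s^\dag$.

\begin{prop}\label{p:aw}
For every $\theta'\in(\theta,1)$ there is $R_0(\theta')>0$ such that every solution $0\le w\le1$ of \eqref{parabolic} with $w(\cdot,0)\ge\theta'$ on a ball of radius $R_0(\theta')$ spreads.
\end{prop}

\noindent This is the theorem of Aronson and Weinberger \cite{aw}. For our class of $f$ it also follows from \cite[Theorems 1 and 2]{mz}: if $R_0$ is large, then at a later time $w$ is close to $1$ on a large ball, and so lies above a radial non-increasing compactly supported function of negative energy.

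The following lemma combines the argument of \cite{muratov,mz} with the reflection argument of Jones \cite{jones}.

\begin{lemma}\label{l:wl}
Let $0\le\varphi\le1$ be Lipschitz and compactly supported, with $\Psi_s[\varphi]<0$ for some $s>0$. Then the solution of \eqref{parabolic} with $w(\cdot,0)=\varphi$ spreads.
\end{lemma}

\begin{proof}
Choose $\theta'\in(\theta,1)$ with $V(u)+s^2u^2/8\ge0$ on $[0,\theta']$. The function $e^{-s^2t}\Psi_s[w(\cdot,t)]$ is non-increasing \cite{muratov,mz}. Hence, by \eqref{poinc},
\[
0>\Psi_s[\varphi]\ge V(1)\,e^{-s^2t}\int_{\{w(\cdot,t)>\theta'\}}e^{sz}\,dx .
\]
So the sets $\{w(\cdot,t)>\theta'\}$ do not remain in a fixed ball. Let $\varphi$ be supported in $B_R(0)$. If $|x'|\ge|x|+2R$, the hyperplane bisecting the segment $[x,x']$ has $B_R(0)$ on the side of $x$. Comparing $w$ with its reflection, we get $w(x,t)\ge w(x',t)$. Thus $w>\theta'$ on $B_{R_0(\theta')}(0)$ at some time, and Proposition \ref{p:aw} applies.
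\end{proof}

We use this to obtain Liouville type statements for solutions that are stationary in a moving frame.

\begin{lemma}\label{l:liouville}
Let $s\ge0$, and let $U\in C^2(\R^N)$ be a bounded solution with bounded gradient of
\begin{equation}\label{twe}
\Delta U+sU_z+f(U)=0 .
\end{equation}
Then $0\le U\le1$. Moreover:
\begin{enumerate}[(i)]
\item If $s=0$ and $U\ge\theta'>\theta$ on a ball of radius $R_0(\theta')$, then $U\equiv1$.
\item For each $s>0$ there is $\eps_0=\eps_0(s,f)>0$ such that, if
\begin{equation}\label{steep}
0<\int_{\R^N}e^{sz-\eps_0|y|}\big(U^2+|\nabla U|^2\big)dx<\infty,
\end{equation}
then $s\ge s^\dag$ and $U(0,z)\to1$ as $z\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U(y,z-st)$ is a bounded solution of \eqref{parabolic} for all $t\in\R$. Comparison with solutions of $\xi'=f(\xi)$ gives $0\le U\le1$, and (i) follows from Proposition \ref{p:aw}.

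For (ii), let $\rho:=e^{sz/2-\eps_0|y|}$, $\mathcal E:=\frac12|\nabla U|^2+V(U)$ and $m:=\int\rho\,(U^2+|\nabla U|^2)\,dx$. We have $0<m<\infty$, by \eqref{steep} for $z>0$ and by boundedness for $z<0$. Multiplying \eqref{twe} by $\rho U_z$ and integrating by parts, with a cutoff at infinity, we find
\[
\frac s2\int\rho\,\mathcal E+\frac s2\int\rho\,U_z^2=\int U_z\nabla_y\rho\cdot\nabla_yU\le\frac{\eps_0}2m .
\]
Since $|V(U)|\le CU^2$, inequality \eqref{poinc} gives $m\le2\int\rho\,\mathcal E+C_1\int\rho\,U_z^2$ for some $C_1=C_1(s,f)\ge4$. Eliminating $\int\rho\,U_z^2$, we get $\int\rho\,\mathcal E\le-m/(2C_1)$ if $\eps_0\le s/(2C_1)$.

Let $\chi_r(y):=\min\{1,(r+1-|y|)_+\}$. Then
\[
\Psi_{s/2}[\chi_rU]\le\int_{\{|y|<r\}}e^{sz/2}\mathcal E\,dx+C\int_{\{r<|y|<r+1\}}e^{sz/2}\big(U^2+|\nabla U|^2\big)dx .
\]
Multiplied by $\eps_0e^{-\eps_0r}$ and integrated over $r>0$, the right-hand side gives at most $\int\rho\,\mathcal E+C\eps_0m$, which is negative for small $\eps_0$. Hence $\Psi_{s/2}[\chi_rU]<0$ for some $r$. Cutting off also for large $|z|$, we obtain a compactly supported Lipschitz function $0\le\varphi\le U$ with $\Psi_{s/2}[\varphi]<0$.

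The solution $w$ of \eqref{parabolic} starting from $\varphi$ spreads by Lemma \ref{l:wl}, and $w(y,z,t)\le U(y,z-st)$. So $U(0,(s'-s)t)\to1$ as $t\to\infty$ for each $s'\in[0,s^\dag)$. Taking $s'=0$ gives the limit at $-\infty$. By \eqref{steep} and \eqref{lip}, $U(0,z)\to0$ as $z\to+\infty$. Therefore no such $s'$ exceeds $s$, which means that $s\ge s^\dag$.
\end{proof}

Finally, we return to \eqref{main}. The dissipation of $\Phi_c$ does not measure how far $u$ is from solving an elliptic equation at a given time, so we add a higher order term to $\Phi_c$. For $c\in[0,c^\dag]$, let
\[
\mathcal D:=\partial_t+c\,\partial_z,\qquad \mathcal L:=\Delta_y+\beta\,\partial_z^2+c\,\partial_z,\qquad g:=\mathcal Du,\qquad p:=\mathcal Dg .
\]
Then \eqref{main} reads
\begin{equation}\label{G}
G:=\mathcal Lu+f(u)=\alpha p-2\alpha cg_z+g .
\end{equation}
We write $\la w\ra:=\int e^{k(z-ct)}w\,dx$, and for $\eta,\eta'>0$ we define
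\begin{gather*}
D:=\la g^2+p^2+|\nabla g|^2\ra,\qquad F:=\Phi_c+\eta'H,\\
H:=\Big\la\frac\alpha2p^2+\frac12|\nabla g|_c^2+\eta\Big(\alpha pg+\frac12g^2\Big)\Big\ra .
\end{gather*}

\begin{lemma}\label{l:lyap}
Let $u$ solve \eqref{main}, with $\|u\|_{C^3(\R^N\times[0,\infty))}\le\Lambda$. There exist $\eta,\eta',\kappa,C>0$, independent of $c\in[0,c^\dag]$ and $e$, and depending on $u$ only through $\Lambda$, such that:
\begin{enumerate}[(i)]
\item If $u$ satisfies \eqref{initial}, then $\kappa D\le H\le CD$, $\la G^2\ra\le CD$, and
\begin{equation}\label{lyap}
\Phi_c'=-\beta^{-1}\la g^2\ra,\qquad H'\le-\kappa D+C\la g^2\ra,\qquad F'\le-\kappa D .
\end{equation}
\item Let $c=0$. In all the definitions, replace the weight by $e^{-\eps|x|}$ and $V$ by $V-V(1)$. Then for $0<\eps\le\kappa$ we have $\kappa D\le H\le CD$, $\la G^2\ra\le CD$, and
\begin{equation}\label{lyap2}
F'\le-\kappa D+C\eps^2\la|\nabla u|^2\ra .
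\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $H$ and $G$ are clear if $\eta\alpha\le\frac12$. In case (i) we have
\[
\tfrac d{dt}\la w\ra=\la\mathcal Dw\ra,\qquad \la w_z\ra=-k\la w\ra,\qquad \la w_1\mathcal Lw_2\ra=-\la\nabla_yw_1\cdot\nabla_yw_2+\beta\,\partial_zw_1\partial_zw_2\ra .
\]
Multiplying \eqref{G} by $g$ gives $\Phi_c'=-(1+\alpha ck)\la g^2\ra$, and $1+\alpha ck=\beta^{-1}$. Applying $\mathcal D$ to \eqref{G}, we get
\[
\alpha\mathcal Dp-2\alpha cp_z+p=\mathcal Lg+f'(u)g .
\]
Multiplication by $p+\eta g$ yields
\[
H'=-(\beta^{-1}-\eta\alpha)\la p^2\ra-\eta\la|\nabla g|_c^2\ra-2\eta\alpha c\,\la p\,(g_z+kg)\ra+\la f'(u)g\,(p+\eta g)\ra .
\]
Since $\beta$ is bounded away from zero, Young's inequality gives the bound on $H'$ for small $\eta$. The bound on $F'$ follows for small $\eta'$.

In case (ii), the integrations by parts add to $F'$ the term
\[
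-\int\nabla e^{-\eps|x|}\cdot\big(g\nabla u+\eta'(p+\eta g)\nabla g\big)\,dx\le\eps D^{1/2}\la|\nabla u|^2\ra^{1/2}+C\eps D ,
\]
and \eqref{lyap2} follows.
\end{proof}

\section{Droplets: Proof of Theorem \ref{t:drop}}\label{s:drop}

In this section $c=0$, $\rho:=e^{-\eps|x|}$ and $\la w\ra:=\int\rho w\,dx$. The error in \eqref{lyap2} is of order $\eps^2$. We show that the dissipation is at least of order $\eps$, because the boundary of a droplet cannot be at rest anywhere.

Fix $\delta_0\in(0,1-\theta)$ such that $(1-u)f(u)\ge\kappa(u-1)^2$ for $|u-1|\le\delta_0$, and let $R_0:=R_0(1-\delta_0)$.

\begin{lemma}\label{l:iso}
There exist $\eps_1,C>0$, depending on $\Lambda$, such that the following holds for $0<\eps\le\eps_1$. Let $\|w\|_{C^3(\R^N)}\le\Lambda$ and $G:=\Delta w+f(w)$, and suppose that $|w-1|<\delta_0$ for $|x|\le R_0+2N/\eps$. Then
\begin{equation}\label{iso}
\la|\nabla w|^2+(w-1)^2\ra\le\frac C\eps\la G^2\ra .
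\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the closed set of all $x$ such that $|w-1|\ge\delta_0$ somewhere in $\overline B_{R_0}(x)$. Let $A':=\{x:0<\operatorname{dist}(x,A)\le1\}$. Multiplying $G$ by $\rho(1-w)$ and integrating by parts, we get for small $\eps$
\begin{equation}\label{iso1}
\la|\nabla w|^2+(w-1)^2\ra\le C\la G^2\ra+C\la\one_A\ra .
\end{equation}

We claim that for some $L=L(\Lambda)$,
\begin{equation}\label{iso2}
\int_{B_L(x)}G^2\ge\frac1L\qquad\text{for all }x\in A' .
\end{equation}
Otherwise, translates of a sequence of counterexamples converge in $C^2_{loc}$ to a bounded solution $U$ of \eqref{stationary}. It satisfies $U\ge1-\delta_0$ in $B_{R_0}(0)$, and $|U-1|\ge\delta_0$ somewhere in $\overline B_{R_0+1}(0)$. This contradicts Lemma \ref{l:liouville}(i).

Now consider a ray from the origin that meets $A$, and let $r$ be the distance to its first point in $A$. By assumption $r\ge2N/\eps$. The function $j(\tau):=e^{-\eps\tau}\tau^{N-1}$ satisfies $j'\le-\frac\eps2j$ for $\tau\ge r-1$. Hence
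\[
\int_r^\infty j(\tau)\,d\tau\le\frac2\eps j(r)\le\frac2\eps\int_{r-1}^rj(\tau)\,d\tau .
\]
The points of the ray with $r-1<|x|<r$ belong to $A'$. Integrating over all rays and using \eqref{iso2}, we obtain
\[
\la\one_A\ra\le\frac2\eps\la\one_{A'}\ra\le\frac{2L}\eps\int\rho(x)\int_{B_L(x)}G^2\,dx'\,dx\le\frac{2Le^L|B_L|}\eps\la G^2\ra .
\]
Together with \eqref{iso1}, this proves \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:drop}]
Let $F$ and $D$ be as in Lemma \ref{l:lyap}(ii). Since $V(u)-V(1)$ is comparable to $(u-1)^2$ for $|u|\le\Lambda$, the functional $F$ is comparable to $\la|\nabla u|^2+(u-1)^2\ra+D$. At any time when $u(\cdot,t)$ satisfies the hypothesis of Lemma \ref{l:iso}, we have by \eqref{lyap2} and \eqref{iso}
\[
F\le\frac C\eps D,\qquad F'\le-(\kappa-C\eps)D .
\]
Fix $\eps$ so small that $C\eps\le\kappa/2$. Then $F'\le-\nu_0F$ at all such times, for some $\nu_0>0$. By \eqref{lip},
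\begin{equation}\label{pointF}
|u(x,t)-1|^{N+2}\le Ce^{\eps|x|}F(t).
\end{equation}
Hence there is $F_0>0$ such that the hypothesis of Lemma \ref{l:iso} holds whenever $F(t)\le F_0$. It follows that $F(0)<F_0$ implies $F(t)\le F_0e^{-\nu_0t}$ for all $t\geq 0$. Then \eqref{pointF} gives the claim, with $\nu=\eps/(N+2)$ and $c_1=\nu_0/\eps$.

It remains to ensure that $F(0)<F_0$. By interpolation, $\nabla u$, $\Delta u$ and $\nabla u_t$ are $O(\delta^{1/3})$ in $B_{R-1}(0)$ at $t=0$, and by \eqref{main} so is $u_{tt}$. Thus $F(0)\le C\delta^{2/3}+C\int_{\{|x|>R-1\}}\rho\,dx$, which is less than $F_0$ for small $\delta$ and large $R$.
\end{proof}

\section{Propagation: Proof of Theorems \ref{t:prop} and \ref{t:igni}}\label{s:prop}

From now on, $u$ is a bounded solution of \eqref{main} and \eqref{initial}, and $\la\cdot\ra$ has the weight $e^{k(z-ct)}$. We start with an upper bound.

\begin{lemma}\label{l:upper}
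Let $c\in(0,c^\dag]$. If $\Phi_c(t)\ge0$ for all $t\ge0$, then
\begin{equation}\label{upper}
|u(x,t)|^{N+2}\le C(1+t)\,e^{-k(x\cdot e-ct)},
\end{equation}
with $C$ independent of $e$. The hypothesis holds for $c=c^\dag$ and every $e$.
\end{lemma}

\begin{proof}
By \eqref{lyap}, $\int_0^\infty\la g^2\ra\,dt\le\Phi_c(0)\le C$. Since $\frac d{dt}\la u^2\ra=2\la ug\ra$, the Cauchy--Schwarz inequality gives $\la u^2\ra\le C(1+t)$, and \eqref{upper} follows from \eqref{lip}.

Next, we apply \eqref{oneD} to the function $\xi\mapsto u(y,\sqrt\beta\,s^\dag\xi/s,t)$ and integrate in $y$. Since $k\sqrt\beta=s$, this yields
\begin{equation}\label{slice}
\Phi_c\ge\frac12\la|\nabla_yu|^2\ra-\frac\beta2\Big(\frac{(s^\dag)^2}{s^2}-1\Big)\la u_z^2\ra\qquad\text{for }0<c\le c^\dag .
\end{equation}
In particular, $\Phi_{c^\dag}\ge0$.
\end{proof}

We adapt the following notion from \cite{muratov,mz}.

\begin{defn}\label{d:wl}
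The solution $u$ is \emph{wave-like with speed $c\in(0,c^\dag)$ in the direction $e$} if $\Phi_c(t)<0$ for some $t\ge0$. We denote by $c_*=c_*(e)$ the supremum of such speeds.
\end{defn}

Until the end of the proof of Theorem \ref{t:prop}, we assume that $E(T)<0$ and fix $e$. As $\Phi_c(T)$ is continuous in $c$ and $\Phi_0=E$, the solution is wave-like with all small speeds, so $c_*\in(0,c^\dag]$. Moreover,
\begin{equation}\label{cstar}
\Phi_{c_*}(t)\ge0\qquad\text{for all }t\ge0 .
\end{equation}
This follows from continuity in $c$ if $c_*<c^\dag$, and from Lemma \ref{l:upper} if $c_*=c^\dag$. Let
\[
K(t):=\{x:u(x,t)\ge\theta\},\qquad h(t):=\max_{x\in K(t)}x\cdot e,\qquad M:=\la u^2+|\nabla u|^2\ra .
\]
The set $K(t)$ is non-empty for $t\ge T$, because $E(t)<0$. We consider $c\in[c_*/2,c_*]$ and $t\ge\max\{T,1\}$. Since $V(u)\ge V(1)\one_K$, we obtain from \eqref{poinc}, \eqref{lip} and Proposition \ref{p:bounds} that
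\begin{equation}\label{basic}
\Phi_c\ge\kappa M-C\la\one_K\ra,\qquad \la\one_K\ra\le Ct^Ne^{k(h-ct)},\qquad \la\one_K\ra+e^{k(h-ct)}\le CM,
\end{equation}
with constants independent of $c$.

The next lemma finds times at which $u$ is nearly stationary in the frame of its leading edge. The use of moving frame energies to produce an invasion speed goes back to \cite{muratov,grisler}; see also \cite{obr}.

\begin{lemma}\label{l:times}
We have $h(t)/t\to c_*$ as $t\to\infty$. Furthermore, there exist $t_n\to\infty$ with $t_{n+1}/t_n\to1$, and $c_n\to c_*$, such that for $c=c_n$ and $t=t_n$
\begin{equation}\label{good}
\Phi_c<0,\qquad D=o(M)\quad\text{as }n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cstar} and Lemma \ref{l:upper}, $h(t)\le c_*t+O(\ln t)$. Let $u$ be wave-like with speed $c\in[c_*/2,c_*)$. Then $\Phi_c(t)$ is bounded above by a negative constant for large $t$, and \eqref{basic} gives $h(t)\ge ct-O(\ln t)$. Since $c$ may be taken arbitrarily close to $c_*$, the first claim follows.

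For such $c$ there is a large $T_c$ such that $F(t)<0$ for $t\ge T_c$. Indeed, otherwise $F\ge0$ for all times. Then $D$ is integrable by \eqref{lyap}, so $H\to0$ along a sequence of times, and along this sequence $F=\Phi_c+\eta'H$ is eventually negative.

For $t\ge T_c$, we have $0<-F\le-\Phi_c\le C\la\one_K\ra\le CM$ by \eqref{basic}. Therefore \eqref{lyap} gives $\frac d{dt}\ln(-F)\ge\kappa D/M$. Also by \eqref{basic}, $\ln(-F(t))\le k(c_*-c)t+o(t)$. Hence
\[
\int_{T_c}^\tau\frac DM\,dt\le C(c_*-c)\tau+o(\tau)\qquad\text{as }\tau\to\infty,
\]
with $C$ independent of $c$. Given $\eps\in(0,1)$, choose $c\in(c_*-\eps,c_*)$ as above with $2C(c_*-c)<\eps^2$. Then for all large $\tau$ the interval $[\tau,(1+\eps)\tau]$ contains a time at which $\Phi_c<0$ and $D\le\eps M$. We now let $\eps=\eps(\tau)$ tend to zero slowly enough, and take $t_{n+1}$ to be such a time for $\tau=t_n+1$.
\end{proof}

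We convert the averaged information in \eqref{good} into information near a single point. Write $k_n$ for the value of $k$ at $c=c_n$, and evaluate $u$, $\la\cdot\ra$, $M$, $K$ and $h$ at $c=c_n$, $t=t_n$.

\begin{lemma}\label{l:select}
Let $\eps_0>0$, and let $\Gamma_n\ge0$ be functions with $\la\Gamma_n\ra=o(M)$. For large $n$ there exist points $x_n=(y_n,z_n)$ with $u(x_n,t_n)=\theta$ and $z_n=c_*t_n+o(t_n)$ such that, with $\rho_n:=e^{k_n(z-z_n)-\eps_0|y-y_n|}$,
\begin{equation}\label{select}
\int\rho_n\big(u^2+|\nabla u|^2\big)dx\le C,\qquad \int\rho_n\Gamma_n\,dx\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Cover $\R^N$ by the closed columns $\{y\in j+[0,1]^{N-1}\}$, $j\in\mathbb Z^{N-1}$. At most $Ct_n^{N-1}$ of them meet $K$. In each of these, let $(y^j,z^j)$ be a point of $K$ with maximal $z$, so that $u=\theta$ there. Put $m_j:=e^{k_n(z^j-c_nt_n)}$. Since $\Phi_{c_n}<0$, \eqref{basic} gives
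\[
M\le C\la\one_K\ra\le C\sum_jm_j .
\]
By the last inequality in \eqref{basic}, the columns with $z^j<h-\sqrt{t_n}$ contribute only $o(M)$ to the sum. So $M\le C\sum_{j\in J}m_j$, where $J$ is the set of the remaining columns.

Choose $\delta_n>0$ with $\delta_n\to0$ and $\la\Gamma_n\ra\le\delta_nM$. As $\sum_{j\in J}e^{-\eps_0|y-y^j|}\le C$, we have
\[
\sum_{j\in J}\Big\la e^{-\eps_0|y-y^j|}\big(u^2+|\nabla u|^2+\delta_n^{-1}\Gamma_n\big)\Big\ra\le CM\le C\sum_{j\in J}m_j .
\]
Hence for some $j\in J$ the term on the left is at most $Cm_j$. The point $x_n:=(y^j,z^j)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prop}]
We first show that $c_*=c^\dag$. Let $\beta_*$ and $s_*$ correspond to $c_*$ in \eqref{params}, and take $\eps_0=\eps_0(s_*,f)$ from Lemma \ref{l:liouville}. By \eqref{good}, Lemma \ref{l:select} applies with $\Gamma_n:=g^2+G^2$. By Proposition \ref{p:bounds}, a subsequence of $u(x_n+\cdot,t_n)$ converges in $C^2_{loc}$ to a limit, which we write as $U(y,z/\sqrt{\beta_*})$. By \eqref{select} and \eqref{G}, $U$ solves \eqref{twe} with $s=s_*$. It satisfies \eqref{steep}, by Fatou's lemma and because $U(0)=\theta$. So Lemma \ref{l:liouville}(ii) gives $s_*\ge s^\dag$. Therefore $c_*=c^\dag$.

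Now \eqref{slice} and \eqref{good} show that $\la|\nabla_yu|^2\ra=o(M)$. We may thus repeat the argument with $\Gamma_n:=g^2+G^2+|\nabla_yu|^2$. This time every subsequential limit $U$ is independent of $y$. It solves $U''+s^\dag U'+f(U)=0$, with $0\le U\le1$, $U(0)=\theta$ and $U(-\infty)=1$. Since $f'(1)<0$, the point $(1,0)$ is a saddle for this equation, and only one branch of its unstable manifold lies in $\{U<1\}$. Hence $U=\bar u$, and the whole sequence converges. The convergence of $u_t$ follows from $g\to0$.

Lemma \ref{l:upper} with $c=c^\dag$ and the direction $x/|x|$ gives
\begin{equation}\label{outer}
|u(x,t)|^{N+2}\le C(1+t)\,e^{-k^\dag(|x|-c^\dag t)},
\end{equation}
where $k^\dag$ is the value of $k$ at $c^\dag$. In particular, $|x_n|\le c^\dag t_n+o(t_n)$. Together with $z_n=c^\dag t_n+o(t_n)$, this implies $x_n=c^\dag t_ne+o(t_n)$. This proves (ii). Estimate \eqref{outer} also bounds the second term in \eqref{spread}.

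To bound the first term, take the constants of Theorem \ref{t:drop} with $\Lambda=\|u\|_{C^3}$. Fix $\ell$ so large that $|\bar U-1|+c^\dag|\bar U'|<\delta/2$ on $(-\infty,R-\ell]$. By (ii), for large $n$ Theorem \ref{t:drop} applies at time $t_n$ to the ball $B_R(x_n-\ell e)$. Thus
\begin{equation}\label{cone}
|u(x,t)-1|\le Ce^{\nu(|x-x_n|-c_1(t-t_n))}\qquad\text{for }t\ge t_n .
\end{equation}
Let $b:=1-c^-/c^\dag$, and choose $\eps\in(0,1-b)$ with $4c^\dag\eps<c_1b$. Fix a finite $\eps$-net of directions. Given $t$ and $|x|\le c^-t$, set $\tau:=\max\{|x|/c^\dag,\eps t\}$, so that $\eps t\le\tau\le(1-b)t$. There is a direction $e$ in the net with $|x-c^\dag\tau e|\le2c^\dag\eps t$. Since $t_{n+1}/t_n\to1$, the sequence associated with $e$ has a term $t_n=\tau+o(t)$. Then
\[
|x-x_n|\le2c^\dag\eps t+o(t),\qquad t-t_n\ge bt-o(t),
\]
uniformly in $x$ as $t\to\infty$. By \eqref{cone}, $|u(x,t)-1|\le Ce^{-\nu c_1bt/4}$ for all large $t$. This proves (i).
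\end{proof}

For the converse, we record the consequences of a lower bound on the energy. In the rest of the paper $c=0$, so that $G=\Delta u+f(u)$, and $\|\cdot\|$ is the norm in $L^2(\R^N)$.

\begin{lemma}\label{l:relax}
If $E$ is bounded from below, then $\int_0^\infty D\,dt<\infty$. Moreover, as $t\to\infty$, we have $D\to0$, $u_t\to0$ uniformly, and $\|u(\cdot,t)\|^2=o(t)$.
\end{lemma}

\begin{proof}
Since $F\ge E$, the function $D$ is integrable by \eqref{lyap}. Also by \eqref{lyap}, $H'\le-\kappa H+C\|u_t\|^2$. So $H\to0$, and hence $D\to0$. The uniform decay of $u_t$ follows from \eqref{lip}. Finally, for $t\ge\tau$,
\[
\|u(\cdot,t)\|\le\|u(\cdot,\tau)\|+\sqrt t\,\Big(\int_\tau^\infty D\,dt\Big)^{1/2},
\]
and the last factor is small for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:igni}]
Theorem \ref{t:prop} shows that (a) implies (b). Clearly (b) implies (c), and (d) implies (a). Suppose that (c) holds and (d) fails. By Lemma \ref{l:relax}, $u_t\to0$ uniformly, so Theorem \ref{t:drop} applies at $(x_n,t_n)$ for some large $n$. Then $\|u(\cdot,t)\|^2\ge\kappa t^N$ for large $t$, which contradicts Lemma \ref{l:relax}.
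\end{proof}

\section{Failure: Proof of Theorems \ref{t:fail} and \ref{t:cubic}}\label{s:fail}

In the next two lemmas we assume (GS) and that $u$ does not ignite. By Theorem \ref{t:igni}, $E_\infty:=\lim_{t\to\infty}E(t)\ge0$, so Lemma \ref{l:relax} applies. In particular, $\|G\|\to0$.

\begin{lemma}\label{l:H1}
The solution $u(\cdot,t)$ is bounded in $H^1(\R^N)$ for $t\ge0$.
\end{lemma}

\begin{proof}
We first note that $\limsup_{t\to\infty}\sup_xu(x,t)<1$. Otherwise, a sequence of translates of $u(\cdot,t_n)$ converges to a solution of \eqref{stationary} with $U(0)\ge1$. By Lemma \ref{l:liouville} and the strong maximum principle, $U\equiv1$, and then $u$ ignites by Theorem \ref{t:igni}.

Let $m(t):=\|u(\cdot,t)\|_{H^1}^2$. Since $f'(0)<0$, there is $\theta'\in(\theta,1)$ such that $V(u)\ge\kappa u^2$ wherever $u\le\theta'$. As $\Psi_0[u]\le E(0)$, we have
\begin{equation}\label{m1}
m\le C\big(1+|\{u>\theta'\}|\big).
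\end{equation}
In particular, $m=o(t)$ by Lemma \ref{l:relax}. Multiplying $G$ by $(u-\theta)_+$ and using that $u$ stays away from $1$, we get for large $t$
\begin{equation}\label{m2}
\kappa|\{u>\theta'\}|\le\int f(u)(u-\theta)_+\,dx\le\int_K|\nabla u|^2dx+m^{1/2}\|G\| .
\end{equation}

To bound the gradient term we use a Pohozaev identity adapted to $K=\{u\ge\theta\}$. By \eqref{lip}, $K$ is covered by at most $Cm$ unit cubes. So its projection $I_i$ on the $x_i$-axis has measure at most $Cm$. Let $\zeta_i(r):=\int_0^r\one_{I_i}$, so that $|\zeta_i|\le Cm$. Integration by parts gives
\[
\int\zeta_i(x_i)\,G\,\partial_iu\,dx=\int_{\{x_i\in I_i\}}\Big(\frac12|\nabla u|^2+V(u)-(\partial_iu)^2\Big)dx .
\]
The set $\{x_i\in I_i\}$ contains $K$, and $V(u)\ge0$ outside it. Hence
\[
\int_K(\partial_iu)^2\,dx\le E(0)+Cm^{3/2}\|G\| .
\]
Combining this with \eqref{m1} and \eqref{m2}, we find $C_1>0$ such that for all large $t$
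\begin{equation}\label{m3}
m\le C_1\big(1+m^{3/2}\|G\|\big).
\end{equation}
Since $\|G\|^2$ is integrable, $t\|G\|^2\to0$ along a sequence of times. Along this sequence $m^{1/2}\|G\|\to0$, so eventually $m<2C_1$ there. On the other hand, \eqref{m3} and $\|G\|\to0$ show that $m(t)\ne2C_1$ for all large $t$. By continuity, $m(t)<2C_1$ for all large $t$.
\end{proof}

The next lemma is a one-sided inequality of \L ojasiewicz type; see \cite{hj} for the use of such inequalities with damped waves. It holds even near sums of distant ground states, because their interaction energy is negative. The decomposition and the interaction estimate in the proof are of a standard kind \cite{feireisl,bl}.

\begin{lemma}\label{l:loj}
There is $C>0$ such that $\Psi_0[u(\cdot,t)]-E_\infty\le C\|G(\cdot,t)\|^2$ for all large $t$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence $t_n\to\infty$ has a subsequence along which the inequality holds with some constant. We write $u_n:=u(\cdot,t_n)$ and $G_n:=G(\cdot,t_n)$, and pass to subsequences without further mention.

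Fix $\delta>0$ such that $f'\le-\mu/2$ on $[-2\delta,2\delta]$. By Lemma \ref{l:H1} and \eqref{lip}, the set $\{|u_n|\ge\delta\}$ is covered by a bounded number of unit balls centered in it. We may assume that the distance between any two centers either stays bounded or tends to infinity. Around each of the $J\ge0$ resulting clusters, $u_n$ converges locally to a non-zero solution of \eqref{stationary} in $H^1\cap L^\infty$, hence to a translate of $v$. Away from the clusters, every local limit solves \eqref{stationary} with $|U|\le\delta$, and so vanishes by comparison with solutions of $\xi'=f(\xi)$. Thus
\[
u_n=S_n+r_n,\qquad S_n:=\sum_{j=1}^Jv_j,\qquad v_j:=v(\cdot-x_n^j),
\]
where $\|r_n\|_{L^\infty}\to0$ and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$. With $\Theta_n:=f(S_n)-\sum_jf(v_j)$, we have $\|\Theta_n\|\to0$ and
\begin{equation}\label{req}
\Delta r_n+f(S_n+r_n)-f(S_n)=G_n-\Theta_n .
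\end{equation}
The set $\{S_n>\delta\}$ has bounded measure. So multiplying \eqref{req} by $r_n$ shows that $r_n\to0$ in $H^1$. In particular, $E_\infty=J\Psi_0[v]$. Moving the points $x_n^j$ by $o(1)$ so as to minimize $\|r_n\|$ locally, we may also assume that $r_n$ is orthogonal in $L^2$ to all $\partial_iv_j$.

We claim that
\begin{equation}\label{rbound}
\|r_n\|_{H^1}\le C\big(\|G_n\|+\|\Theta_n\|\big).
\end{equation}
If not, then by \eqref{req} the functions $\tilde r_n:=r_n/\|r_n\|_{H^1}$ satisfy $\Delta\tilde r_n+f'(S_n)\tilde r_n\to0$ in $L^2$. Each weak limit of $\tilde r_n(x_n^j+\cdot)$ lies in the kernel of $\Delta+f'(v)$ and is orthogonal to it, so it is zero. Thus $\tilde r_n\to0$ in $L^2(\{S_n>\delta\})$. Multiplying the equation by $\tilde r_n$, we get $\|\tilde r_n\|_{H^1}\to0$, a contradiction.

By Taylor's formula and \eqref{rbound},
\begin{equation}\label{taylor}
\Psi_0[u_n]\le\Psi_0[S_n]+\|\Theta_n\|\|r_n\|+C\|r_n\|_{H^1}^2\le\Psi_0[S_n]+C\big(\|G_n\|^2+\|\Theta_n\|^2\big).
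\end{equation}
If $J\le1$, then $\Theta_n=0$ and $\Psi_0[S_n]=E_\infty$, and we are done.

Let $J\ge2$ and $d_n:=\min_{i\ne j}|x_n^i-x_n^j|$. Put $f_1(u):=f(u)+\mu u$ and $P(u):=\int_0^uf_1$. The function
\[
Q(a_1,\dots,a_J):=P\Big(\sum_ja_j\Big)-\sum_jP(a_j)-\sum_{i\ne j}f_1(a_i)a_j
\]
is smooth. Since $f_1(0)=f_1'(0)=0$, it vanishes together with its gradient on each coordinate axis. Hence on $[0,1]^J$ it is bounded by a constant times the sum of the products $a_i^2a_j^2$ and $a_ia_ja_l$ over distinct indices. Similarly, $|\Theta_n|\le C\sum_{i\ne j}v_iv_j$. The distances from any point to two of the centers add up to at least $d_n$, and those to three of them to at least $\frac32d_n$. So \eqref{decay} yields
\[
\|\Theta_n\|^2+\int|Q(v_1,\dots,v_J)|\,dx\le Ce^{-\frac43\sqrt\mu\,d_n}.
\]
Let
\[
A_{ij}:=\int(\nabla v_i\cdot\nabla v_j+\mu v_iv_j)\,dx=\int f_1(v_i)v_j\,dx .
\]
Expanding $\Psi_0[S_n]$ with $V(u)=\frac\mu2u^2-P(u)$, we obtain
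\begin{equation}\label{interact}
\Psi_0[S_n]=E_\infty-\sum_{i<j}A_{ij}+O\big(e^{-\frac43\sqrt\mu\,d_n}\big).
\end{equation}

Since $|f_1(v)|\le Ce^{-2\sqrt\mu|x|}$, dominated convergence and \eqref{decay} give
\[
\frac{A_{ij}}{v(x_n^i-x_n^j)}\to b:=\int f_1(v)\,e^{\sqrt\mu\,x_1}dx .
\]
We also have $v=\mathcal G*f_1(v)$, where the fundamental solution $\mathcal G$ of $-\Delta+\mu$ has asymptotics of the form \eqref{decay}. The same computation gives $v(x)/\mathcal G(x)\to b$ as $|x|\to\infty$, and so $b>0$. Therefore
\[
\sum_{i<j}A_{ij}\ge\kappa\,d_n^{-(N-1)/2}e^{-\sqrt\mu\,d_n}.
\]
This dominates both $C\|\Theta_n\|^2$ in \eqref{taylor} and the error in \eqref{interact}, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
By \eqref{lyap} and Lemma \ref{l:relax}, $F$ decreases to $E_\infty$. By Lemmas \ref{l:loj} and \ref{l:lyap}, for large $t$
\[
0\le F-E_\infty\le CD\le-CF' .
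\]
Hence $F-E_\infty$ and $\int_t^\infty D\,dt$ decay exponentially. So does $D$, since $H'\le-\kappa H+CD$ and $H \geq \kappa D$. As $\|u_t\|_{H^1}^2\le D$, the solution converges exponentially fast in $H^1$, and by \eqref{lip} also in $L^\infty$. The limit solves \eqref{stationary}, so by (GS) it is either $0$ or a translate of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cubic}]
The solution is global and bounded by Proposition \ref{p:bounds}. The front $\bar u$ is a translate of $(1+e^{z/\sqrt2})^{-1}$, with $s^\dag=(1-2\theta)/\sqrt2$. A rescaling turns \eqref{stationary} into
\[
\Delta v-\mu'v+v^2-v^3=0,\qquad \mu'=\frac\theta{(1+\theta)^2}\in\Big(0,\frac29\Big).
\]
For $\mu'$ in this range and $N\ge2$, the positive decaying solution exists, is unique up to translations, and is non-degenerate \cite{lrn}. Thus (GS) holds. The three alternatives now follow from Theorems \ref{t:prop}, \ref{t:igni} and \ref{t:fail}, and from the Pohozaev identity $\Psi_0[v]=\frac1N\int|\nabla v|^2dx$.

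For $N\le3$, the map $u\mapsto f(u)$ is Lipschitz from bounded subsets of $H^1$ to $L^2$. So at each fixed time, $(u,u_t)$ and $E$ depend continuously on the data in $H^1\times L^2$. The first alternative is equivalent to $E(T)<0$ for some $T$, and is therefore open.

By the Sobolev inequality, $E$ is comparable to $\|u\|_{H^1}^2+\|u_t\|^2$ when the latter is small. Hence a solution that enters a sufficiently small ball around zero in $H^1\times L^2$ keeps its energy in $[0,\Psi_0[v])$ from then on, and must follow the second alternative. By Theorem \ref{t:fail}, each solution of the second kind enters this ball. So the second alternative is open as well. The last statement follows from the connectedness of the path.
\end{proof}

\end{document}
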